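# Sharp Conditions for the Debiased Inverse-Variance Weighted Estimator, with Estimated Standard Errors and Data-Driven Screening

Claude

*Autonomous unpublished manuscript*

**Abstract.** The debiased inverse-variance weighted (dIVW) estimator is a standard tool for Mendelian randomization with many weak instruments. Its theory takes the summary statistics to be independent and normal. When standard errors are estimated, it also requires the number of variants $p$ to be negligible relative to the sample size $n$. We remove both requirements by working from the individual-level model, with fourth moments and possibly rare variants. For $p=o(n^2)$, the estimator is consistent and asymptotically normal if and only if $\kappa\sqrt p\to\infty$, where $\kappa$ is the average instrument strength. Its rate cannot be improved even with individual-level data. The usual variance formula omits a term that can nearly double it, and we give a correction computable from summary data. Finally, we show that the MR-EO rule for choosing the screening threshold is valid when the best threshold is asymptotically unique, that it can fail otherwise, and that a randomized version needs no uniqueness.

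## 1. Introduction

### 1.1 Motivation: Many Weak Instruments and Estimated Summary Statistics

Two-sample summary-data Mendelian randomization (MR) estimates the effect $\beta_0$ of an exposure on an outcome from marginal regressions on $p$ genetic variants (SNPs). One study supplies SNP–exposure slopes $\hat\gamma_j$ with standard errors (SEs) $\hat\sigma_{Xj}$. Another supplies SNP–outcome slopes $\hat\Gamma_j$ with SEs $\hat\sigma_{Yj}$. For a set $S$ of SNPs, the dIVW estimator of Ye, Shao and Kang [1] is

$$
\hat\beta_S=\frac{\sum_{j\in S}\hat\Gamma_j\hat\gamma_j\hat\sigma_{Yj}^{-2}}{\sum_{j\in S}(\hat\gamma_j^2-\hat\sigma_{Xj}^2)\hat\sigma_{Yj}^{-2}}. \tag{1}
$$

Typically $S=S_\lambda$ contains the SNPs whose absolute z-scores in a third, selection dataset exceed $\lambda$. Let $p_\lambda$ be the expected number of selected SNPs and $\kappa_\lambda$ their average strength. Theorem 4.1 of [1] proves asymptotic normality under the following conditions.

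1. The slopes are exactly normal and mutually independent.
2. The true standard deviations are used in (1), or $p/n_X\to0$, where $n_X$ is the exposure sample size.
3. The number of SNPs diverges and no single SNP dominates.
4. $\kappa_\lambda\sqrt{p_\lambda}/\max(1,\lambda^2)\to\infty$.
5. The threshold $\lambda$ is nonrandom.

The first condition is an approximation, since all slopes in a study come from the same individuals. Simulations in [1] suggest that the second is unnecessary. The fifth excludes MR-EO, the threshold rule recommended in [1], whose asymptotic normality is left open there.

### 1.2 Prior Work and Our Contributions

Most theory for weak instruments in MR starts from independent normal summary statistics. This includes the profile score [2], the rerandomized estimator [3], a modified dIVW estimator [4], and the multivariable extension [5]. For a rerandomized estimator, Liu et al. [6] obtain a strength condition with no factor of $\lambda$. Zhao et al. [2] noted that marginal slopes are correlated and that each correlation is tiny.

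The closest individual-level analysis is that of Yang, Lorincz-Comi and Zhu [7], whose regimes include more SNPs than individuals. They assume independent random genetic effects, sub-Gaussian variables, and genotypes standardized by population moments. Schur et al. [8] allow $p\asymp n$ for a cross-fitted estimator that uses individual-level data. Dependence among marginal statistics has also been studied for heritability estimation [9, 10]. The $\sqrt p$ threshold is familiar from one-sample models [11], where Mikusheva and Sun [12] proved its necessity.

We make four contributions.

1. We prove asymptotic normality of (1), with estimated SEs, without conditions 1–3. The effects $\gamma_j$ are arbitrary constants, and $p$ may be fixed or far larger than the sample sizes.
2. We show that the limiting variance differs from that in [1] by an explicit term, which we estimate from summary data.
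3. We show that our strength condition is necessary and that the resulting rate is minimax. In the setting of condition 4, the multiplicative penalty $\lambda^2$ becomes additive.
4. We show that MR-EO is valid under a uniqueness condition but not in general, and we give a replacement that does not need that condition.

Section 2 gives the setup. Section 3 treats screening sets that are independent of the two main samples, and Section 4 treats data-driven thresholds. All proofs are in the Supplementary Material.

## 2. Notation, Setup, and Assumptions

We use the structural model of [1]:

$$
X=\sum_{j=1}^p\gamma_jZ_j+\eta_XU+E_X,\qquad Y=\beta_0X+\eta_YU+E_Y. \tag{2}
$$

The SNPs $Z_j\in[0,2]$ are nondegenerate, mutually independent, and independent of $(U,E_X,E_Y)$. Two independent i.i.d. samples, of sizes $n_X$ and $n_Y$, record $(X,Z_1,\dots,Z_p)$ and $(Y,Z_1,\dots,Z_p)$. The summary statistics are the slopes and usual SEs from simple linear regressions with an intercept. All limits are along arbitrary sequences of such models.

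A SNP whose centered sum of squares is below $1/2$ in either sample is omitted from all sample sums. For genotype counts, this omits exactly the SNPs that are constant in a sample. An undefined estimate is set to $\infty$.

Let $K_X=E(X-EX)^4/\operatorname{Var}(X)^2$, and define $K_Y$ likewise.

**Assumption 1.** For a constant $c_0>0$, the squared correlation of each $Z_j$ with $X$, and with $Y$, is at most $1-c_0$. In addition,

$$
\varepsilon:=\frac{K_X/n_X+K_Y/n_Y}{\min_j\operatorname{Var}(Z_j)}\to0 .
$$

For genotype counts in Hardy–Weinberg equilibrium and bounded kurtoses, this asks that the smallest expected minor allele count diverge, at any rate. The next assumption is used only where stated.

**Assumption 2.** $n_X\asymp n_Y$, $\operatorname{Var}(X)\asymp\operatorname{Var}(Y)$, and $\beta_0$ is bounded.

Write $n=n_X$ and define

$$
\sigma_{Xj}^2=\frac{\operatorname{Var}(X-\gamma_jZ_j)}{n_X\operatorname{Var}(Z_j)},\quad
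\sigma_{Yj}^2=\frac{\operatorname{Var}(Y-\beta_0\gamma_jZ_j)}{n_Y\operatorname{Var}(Z_j)},\quad
w_j=\frac{\gamma_j^2}{\sigma_{Yj}^2},\quad v_j=\frac{\sigma_{Xj}^2}{\sigma_{Yj}^2}.
$$

Let $p_S=|S|$ and $\kappa_S=p_S^{-1}\sum_S\gamma_j^2/\sigma_{Xj}^2$. The variance formula of [1] for the set $S$, and our corrected version, are

$$
V_S=\frac{\sum_S\{w_j+v_j+\beta_0^2v_j(w_j+2v_j)\}}{(\sum_Sw_j)^2},\qquad
W_S=V_S+\beta_0^2\Big(\frac1{n_X}+\frac1{n_Y}\Big)(1-H_S),
$$

where $H_S=\sum_Sw_j^2/(\sum_Sw_j)^2$. With $\hat w_j=\hat\gamma_j^2/\hat\sigma_{Yj}^2$ and $\hat v_j=\hat\sigma_{Xj}^2/\hat\sigma_{Yj}^2$, put

$$
\hat V_S(\beta)=\frac{\sum_S\{\hat w_j+\beta^2\hat v_j(\hat w_j+\hat v_j)\}}{\{\sum_S(\hat w_j-\hat v_j)\}^2},\qquad
\hat H_S=\min\Big[1,\frac{\sum_S(\hat w_j-\hat v_j)^2}{\{\sum_S(\hat w_j-\hat v_j)\}^2}\Big],
$$

$$
\hat W_S(\beta)=\hat V_S(\beta)+\beta^2(n_X^{-1}+n_Y^{-1})(1-\hat H_S).
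$$

When the argument $\beta$ is omitted, it is $\hat\beta_S$.

## 3. Properties of the dIVW Estimator

### 3.1 Asymptotic Normality

**Theorem 3.1.** Suppose that Assumption 1 holds, $S$ is nonrandom, and either $n_X=O(n_Y)$ or $p_S=o(n_Y^2)$. If $\kappa_S\sqrt{p_S}\to\infty$, then

$$
W_S^{-1/2}(\hat\beta_S-\beta_0)\xrightarrow{D}N(0,1),\qquad \hat W_S/W_S\xrightarrow{P}1,\qquad \hat V_S/V_S\xrightarrow{P}1 .
$$

If $h_X^2$ and $h_Y^2$ are the fractions of the variances of $X$ and $Y$ explained by the SNPs in $S$, then

$$
V_S\le W_S\le\{1+\max(h_X^2,h_Y^2)\}V_S. \tag{3}
$$

Under Assumption 2, $W_S\asymp(1+\kappa_S)/(\kappa_S^2p_S)\to0$, so $\hat\beta_S$ is consistent.

Since $\kappa_Sp_S\asymp nh_X^2$, the strength condition reads $p_S=o(n^2h_X^4)$. With heritability bounded away from zero, the admissible range therefore grows from $p=o(n)$ to $p=o(n^2)$.

Informally, estimating the SEs helps. In standardized units, both $\sum\hat\gamma_j^2$ and $\sum\hat\sigma_{Xj}^2$ fluctuate with the sample variance of $X$, by about $p/n^{3/2}$. This matters once $p\asymp n$, but it cancels in their difference.

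The extra term in $W_S$ accumulates the small covariances between slopes. The upper bound in (3) is sharp. Take $n_X=n_Y$, $\operatorname{Var}(X)=\operatorname{Var}(Y)$, $\beta_0=1$, and equally strong SNPs with $p\to\infty$, $p/n\to0$ and $h_X^2$ fixed. Then $W_S/V_S\to1+h_X^2$. At $h_X^2=1/2$, the nominal 95% interval based on $\hat V_S$ has limiting coverage 89%. Thus the conclusion of [1, Theorem 4.1] needs the correction once condition 1 is dropped. The correction is small when the SNPs explain little variance. In Case 6 of the simulations in [1], it is about 2% of the variance.

### 3.2 Sharpness

**Theorem 3.2.**

(a) Suppose that Assumptions 1–2 hold, $S$ is nonrandom and nonempty, $p_S=o(n^2)$, and $\kappa_S\sqrt{p_S}\not\to\infty$. Then $\hat\beta_S$ is inconsistent, and no nonrandom centering and scaling gives it a standard normal limit.

(b) Let $p\to\infty$ and $n_X\asymp n_Y$, and fix genotype laws with $n\min_j\operatorname{Var}(Z_j)\ge1$. For $0<\kappa\le n/(4p)$, let $\mathcal P$ consist of the models (2) with normal errors, $|\beta_0|\le1$, $\operatorname{Var}(X),\operatorname{Var}(Y)\in[1,3]$, all squared SNP–trait correlations at most $1/2$, and $\kappa_{\{1,\dots,p\}}\in[\kappa/2,2\kappa]$. There is $c>0$ such that, for large $n$, every estimator $\tilde\beta$ based on the individual-level data of the two samples satisfies

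$$
\sup_{\mathcal P}P\Big(|\tilde\beta-\beta_0|\ge c\min\Big\{1,\sqrt{\tfrac{1+\kappa}{\kappa^2p}}\Big\}\Big)\ge\frac13 .
$$

Part (a) holds for each sequence of parameters. Part (b) is a worst-case statement with no upper limit on $p$, and it matches the rate in Theorem 3.1.

### 3.3 Screening

Following [1], let $q_{\lambda,j}=P(j\in S_\lambda)$, $p_\lambda=\sum_jq_{\lambda,j}$, and $\kappa_\lambda p_\lambda=\sum_jq_{\lambda,j}\gamma_j^2/\sigma_{Xj}^2$.

**Corollary 3.3.** Suppose that Assumption 1 holds, and that $n_X=O(n_Y)$ or $p=o(n_Y^2)$. Let $S$ be any random set independent of the exposure and outcome samples.

(a) The conclusions of Theorem 3.1 hold if $\kappa_S\sqrt{p_S}\xrightarrow{P}\infty$. Under Assumption 2 and $p=o(n^2)$, this condition is necessary for consistency.

(b) Suppose that the selection z-scores are independent $N(\gamma_j/\sigma^*_{Xj},1)$, with $\sigma^*_{Xj}\asymp\sigma_{Xj}$ uniformly in $j$. Then $S_\lambda$ satisfies the condition in (a) whenever

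$$
\frac{\kappa_\lambda p_\lambda}{1+\sqrt{p_\lambda}+\lambda^2}\to\infty. \tag{4}
$$

Condition 4 of Section 1.1 implies (4).

Part (a) covers estimated SEs in the selection dataset and any threshold computed from that dataset.

## 4. Choice of $\lambda$ in Screening

We condition on the selection dataset. Let $S_1\subset\dots\subset S_L$ be the distinct sets $S_\lambda$ for $0\le\lambda\le\sqrt{2\log p}$; any nested family would do. A subscript $k$ stands for $S_k$.

MR-EO starts at $k=1$. From the current index $k$, it proposes a minimizer $k'$ of $\hat V_{k'}(\hat\beta_k)$, and it accepts the proposal if $\hat V_{k'}(\hat\beta_{k'})<\hat V_k(\hat\beta_k)$. It stops at the first rejection or after $t_{\max}\ge1$ proposals. Let $\hat k$ be the index at which it ends.

Let $k^*$ minimize $V_k$, and put

$$
M_k=(1+\kappa_k)p_k,\qquad \rho=\sqrt{V_1\log n}+\big(\sqrt\varepsilon+\sqrt p/n\big)\log n .
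$$

**Theorem 4.1.** Suppose that Assumptions 1–2 hold and $\rho\to0$.

(a) $\hat\beta_{\hat k}$ is consistent and $V_{\hat k}/V_{k^*}\xrightarrow{P}1$.

(b) Suppose that every nonrandom sequence $k$ with $V_k/V_{k^*}\to1$ satisfies $M_k/M_{k^*}\to1$. Then $\hat W_{\hat k}^{-1/2}(\hat\beta_{\hat k}-\beta_0)\xrightarrow{D}N(0,1)$.

(c) Let $\omega/\log n\to\infty$ and $\omega\rho\to0$. Draw $\tilde k$ with $P(\tilde k=k\mid\text{data})\propto\hat W_k(\hat\beta_1)^{-\omega}$. Then, with no uniqueness condition,

$$
\hat W_{\tilde k}^{-1/2}(\hat\beta_{\tilde k}-\beta_0)\xrightarrow{D}N(0,1),\qquad W_{\tilde k}/\min_kW_k\xrightarrow{P}1 .
$$

Instrument strength is required only at the starting threshold. The rule in (c) is the exponential mechanism [13], whose use for inference after selection is developed in [14]. One may take $\omega=\log^2n$ when $\rho\log^2n\to0$.

Without uniqueness, MR-EO can fail even in the idealized model of [1].

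**Proposition 4.2.** Let $\hat\gamma_j$, $\hat\Gamma_j$ and the selection slopes be independent $N(\gamma_j,1)$ with known variances, so that $\beta_0=1$. Take $m$ SNPs with $\gamma_j=1$, and $s=\lfloor\log m\rfloor$ SNPs with $\gamma_j^2=2m/s$. As $m\to\infty$, conditions 3 and 4 hold uniformly over $0\le\lambda\le\sqrt{2\log p}$. Nevertheless, $\hat V_{\hat k}^{-1/2}(\hat\beta_{\hat k}-\beta_0)$ converges in distribution to a law with mean

$$
-\frac1{2\sqrt{2\pi}}\Big(\frac{16/27}{\sqrt{97/81}}+\frac{4/3}{\sqrt{811/243}}\Big)\approx-0.25 .
$$

## 5. Summary and Discussion

Under model (2), the dIVW estimator needs no Gaussian model for the summary statistics and no condition on $p/n$. We recommend reporting $\hat W_S$, which requires only the two sample sizes beyond the usual inputs. When the estimated variance is nearly flat in $\lambda$, a threshold chosen by MR-EO can bias the estimate by a nonvanishing fraction of its SE. The randomized rule avoids this asymptotically.

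The results have limits. We assume independent SNPs and nonoverlapping samples, and we do not treat pleiotropy. For $p\gtrsim n^2$, our converse is only the minimax statement. We do not claim that the logarithmic factors in Theorem 4.1 are optimal.

## Supplementary Material: Proofs

### S1. Preliminaries

By equivariance, we standardize $X$, $Y$ and each $Z_j$ to mean zero and variance one. Write $z_j$, $g_j$, $b$ and $G_j=bg_j$ for the standardized $Z_j$, $\gamma_j$, $\beta_0$ and $\beta_0\gamma_j$. Write $\hat g_j$ and $\hat\sigma_j$ for the standardized $\hat\gamma_j$ and $\hat\sigma_{Xj}$. Primes denote outcome-sample quantities, and $C$ is a generic constant.

Put $\mu_j=4/\operatorname{Var}(Z_j)$ and $\mu=\max_j\mu_j$. Then $z_j^2\le\mu_j$ and $\mu K_X/n+\mu K_Y/n_Y=4\varepsilon$. For a given $S$, sums and vectors range over $S$, and $p$ means $p_S$. Define

$$
a_j=\frac1{1-G_j^2},\quad \sigma_j^2=\frac{1-g_j^2}{n},\quad \nu_j=g_j^2+\frac1n,\quad \tau^2=\frac1{n_Y}+\frac{b^2}n,
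$$

$$
h^2=\sum g_j^2,\quad \nu=\sum\nu_j,\quad D=\sum a_jg_j^2,\quad \delta=\sqrt\varepsilon+\sqrt p/n_Y .
$$

Then $h^2\le1$, $b^2h^2\le1$, $D\asymp h^2$ and $\kappa_Sp\asymp nh^2$. Also $D^2V=B_1+b^2B_2\asymp\tau^2\nu$, where

$$
B_1=n_Y^{-1}\sum a_j(g_j^2+\sigma_j^2)\asymp\nu/n_Y,\qquad B_2=\sum a_j^2\sigma_j^2(g_j^2+2\sigma_j^2)\asymp\nu/n .
$$

The condition $\kappa_S\sqrt p\to\infty$ is equivalent to $\sqrt{\nu/n}=o(h^2)$.

Split the data into independent blocks. Block $j\ge1$ holds the genotypes of SNP $j$ in both samples, and block $0$ holds all confounders and errors. Call a family $(F_j)$ *admissible* if both of the following hold for each $j$:

- $F_j$ is a sum of square-integrable terms, each depending on at most three blocks;
- $F_j$ has mean zero given all blocks other than block $j$.

**Lemma 1.** For an admissible family in any fixed order, $E\max_k(\sum_{j\le k}F_j)^2\le C\sum_jEF_j^2$.

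*Proof.* The Hoeffding decomposition is an orthogonal sum $F_j=\sum_{J\ni j,\,|J|\le3}F_{j,J}$. It suffices to treat each order $|J|=d$ separately. We use the random partition device of decoupling theory [15].

Let $\mathcal T$ be a uniformly random set of blocks, and put $F_j^{\mathcal T}=\sum_{J\cap\mathcal T=\{j\}}F_{j,J}$. Then $F_j=2^dE_{\mathcal T}F_j^{\mathcal T}$. Given $\mathcal T$ and the blocks outside it, the $F_j^{\mathcal T}$ are independent and centered. Jensen's and Doob's inequalities give the bound $4\cdot4^d\sum E(F_j^{\mathcal T})^2=4\cdot2^d\sum EF_j^2$. ∎

Next fix a SNP and suppress $j$. Let $z\in\mathbb R^n$ be its genotype vector, $\Pi$ the centering projection, $\tilde z=\Pi z$, and $\ell=\|\tilde z\|^2/n$. Let $I=1\{n\ell\operatorname{Var}(Z_j)\ge1/2\}$ and $\theta=I/\ell$, with $\theta=0$ when $I=0$.

The vector $R$ with entries $X_i-gz_i$ is independent of $z$. Its entries are i.i.d. and centered, with variance $1-g^2$. Their fourth moment is at most $K_X$ by Jensen's inequality. Set $\xi_i=z_iR_i$ and

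$$
d=I(\hat g-g),\quad Q=I\{(\hat g-g)^2-\hat\sigma^2\},\quad x=\frac1n\sum_i\xi_i,\quad q=\frac1{n^2}\sum_{i\ne l}\xi_i\xi_l .
$$

Clearly $Ex^2\le1/n$ and $Eq^2\le2/n^2$.

**Lemma 2.** The variables $d,\ell d,Q,x,q$ have mean zero given $R$. Moreover,

$$
E(I-1)^2+E(I\ell-1)^2\le C\varepsilon,\qquad E(d-x)^2+E(\ell d-x)^2\le C\varepsilon/n,
$$

$$
E(Q-q)^2+E(I\hat\sigma^2-\sigma^2)^2\le C\varepsilon/n^2,\qquad E\ell^2d^4\le C/n^2 .
$$

The same statements hold in the outcome sample.

*Proof.* Put $\alpha=\theta^2(n-1)/(n-2)$. The least squares formulas give

$$
d=\frac{\theta\,\tilde z^\top R}n,\qquad Q=\frac{\alpha}{n^2}R^\top\Big(\tilde z\tilde z^\top-\frac{n\ell}{n-1}\Pi\Big)R .
$$

The vectors $E(\theta\tilde z)$ and $E(I\tilde z)$ are permutation invariant and orthogonal to $\mathbf 1$, so they vanish. The mean of the matrix defining $Q$ is permutation invariant, annihilates $\mathbf1$ and has trace zero, so it vanishes too. The centering of $x$ and $q$ is immediate.

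Since $\ell=\overline{z^2}-\bar z^2$, we have $E(\ell-1)^2\le C\mu/n$. Bernstein's inequality gives $P(\ell<1/2)\le3e^{-cn/\mu_j}$. Also $\theta\le8n/\mu_j$ always, and for large $n$ we have $I=1$ whenever $\ell\ge1/2$. Hence, for each fixed $r$,

$$
E[(1+\theta)^r;\ \ell<1/2]\le C_r\mu/n .
$$

Splitting according to whether $\ell\ge1/2$, we obtain $E\theta^r\le C_r$. We also find that each of

$$
(I-1)^2,\quad (I\ell-1)^2,\quad (\theta-1)^2,\quad \ell(\theta-1)^2,\quad \ell^2(\alpha-1)^2
$$

has mean at most $C\mu/n$.

Now $n(d-x)=\{(\theta-1)\tilde z-\bar z\mathbf1\}^\top R$. Therefore $nE(d-x)^2\le E\{\ell(\theta-1)^2+\bar z^2\}\le C\varepsilon$. Replacing $\theta$ by $I$ handles $\ell d-x$.

For a symmetric matrix $B$ that is a function of $z$,

$$
\operatorname{Var}(R^\top BR\mid z)\le2\|B\|_F^2+K_X\sum_iB_{ii}^2. \tag{S1}
$$

We have $n^2(Q-q)=R^\top BR$ for the traceless matrix

$$
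B=\alpha\{\tilde z\tilde z^\top-n\ell\Pi/(n-1)\}-zz^\top+\operatorname{diag}(z_i^2).
$$

By the triangle inequality,

$$
\|B\|_F\le n\ell|\alpha-1|+2\sqrt n\,|\bar z|\,\|z\|+2\sqrt n\,\alpha\ell+\Big(\sum_i z_i^4\Big)^{1/2},
$$

so $E\|B\|_F^2\le Cn\mu$. Further, $B_{ii}=\alpha(\tilde z_i^2-\ell)$ and $\tilde z_i^2\le\mu$, so $\sum B_{ii}^2\le\alpha^2\mu n\ell\le4n\mu\theta^3$. Thus $E(Q-q)^2\le CK_X\mu/n^3\le C\varepsilon/n^2$.

Next, $nI\hat\sigma^2=\theta\,\mathrm{RSS}/(n-2)$, where RSS is the residual sum of squares. Given $z$ with $I=1$, the ratio $\mathrm{RSS}/(n-2)$ has mean $1-g^2$, and its variance is at most $CK_X/n$ by (S1). This proves the bound for $\hat\sigma^2$.

Finally, on $\{I=1\}$ we have $\sqrt{n\ell}\,d=\tilde z^\top R/\|\tilde z\|$. Its conditional fourth moment is at most $3+K_X\mu\theta/n$, which has bounded mean. ∎

### S2. Reduction to a Gaussian Polynomial

Let $r_j$ be the sample correlation of $Y$ and $Z_j$. Put $m_j=I_j'\ell_j'$. Let $\hat a_j=1/(1-r_j^2)$ if $I_j'=1$, and $\hat a_j=a_j$ otherwise. Then

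$$
I'_j\hat\sigma_{Yj}^{-2}=\hat c\,\hat a_jm_j,\qquad \hat c=\frac{n_Y(n_Y-2)}{\|\Pi'\mathbf Y\|^2}=n_Y\{1+O_P(\sqrt\varepsilon)\}.
$$

Define

$$
\psi_j=\ell_j'd_j'(I_jg_j+d_j)-bm_j(g_jd_j+Q_j),\qquad f_j=m_j(2g_jd_j+Q_j),
$$

$$
\phi_j=m_jI_jg_j^2+f_j,\qquad s_j=m_jI_j\hat\sigma_j^2 .
$$

Substitution gives the exact identities

$$
\hat\beta_S-b=N/\hat D,\qquad N=\sum\hat a_j\psi_j,\qquad \hat D=\sum\hat a_j\phi_j ,
$$

and $\hat V(\beta)=(\hat B_1+\beta^2\hat B_2)/\hat D^2$, where

$$
\hat B_1=\hat c^{-1}\sum\hat a_j(\phi_j+s_j),\qquad \hat B_2=\sum\hat a_j^2s_j(\phi_j+2s_j).
$$

We approximate $\psi_j$ and $f_j$ by

$$
\psi_j^0=x_j'(g_j+x_j)-b(g_jx_j+q_j),\qquad f_j^0=2g_jx_j+q_j,
$$

and put $N^0=\sum a_j\psi_j^0$ and $F^0=\sum a_jf_j^0$.

**Lemma 3.** If $\delta\to0$, then

(i) $N=N^0+O_P(\delta\tau\sqrt\nu)$ and $N^0=O_P(\tau\sqrt\nu)$;

(ii) $\hat D=D+F^0+O_P(\delta h^2+\delta\sqrt{\nu/n})$ and $F^0=O_P(\sqrt{\nu/n})$;

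(iii) $\{\sum(\hat a_j\phi_j-a_jg_j^2)^2\}^{1/2}=O_P(\delta h^2+\sqrt{\nu/n})$;

(iv) $\hat B_i/B_i=1+O_P\{\delta+(n\nu)^{-1/2}\}$ for $i=1,2$.

*Proof.* On $\{I_j'=1\}$, we have $r_j^2=(n_Y/\|\Pi'\mathbf Y\|^2)\,\ell_j'(G_j+d_j')^2$. By Lemma 2,

$$
E\,I_j'\{\ell_j'(G_j+d_j')^2-G_j^2\}^2\le C(\varepsilon G_j^4+G_j^2/n_Y+n_Y^{-2}).
$$

Summing and using $\sum G_j^2\le1$ gives $\sum I_j'(r_j^2-G_j^2)^2=O_P(\delta^2)$. Since $G_j^2\le1-c_0$, it follows that

$$
\|\hat a-a\|=O_P(\delta). \tag{S2}
$$

Each vector $R_j$ is a sum of terms involving one block other than $j$. Thus Lemma 2 shows that $(\psi_j)$, $(\psi_j^0)$, $(f_j)$ and $(f_j^0)$ are admissible. Together with the independence of the two samples, it also gives

$$
E\psi_j^2\le C\tau^2\nu_j,\qquad E(\psi_j-\psi_j^0)^2\le C\varepsilon\tau^2\nu_j,
$$

$$
Ef_j^2\le C\nu_j/n,\qquad E(f_j-f_j^0)^2\le C\varepsilon\nu_j/n,
$$

$$
E|m_jI_j-1|\le C\sqrt\varepsilon,\qquad E(s_j-\sigma_j^2)^2\le C\varepsilon/n^2 .
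$$

For (i), write $N-N^0=\sum a_j(\psi_j-\psi_j^0)+\sum(\hat a_j-a_j)\psi_j$. Apply Lemma 1 to the first sum and to $N^0$. Bound the second sum by $\|\hat a-a\|\,\|\psi\|$, and use (S2) and Markov's inequality.

The same argument applies to $\sum\hat a_jf_j$. Together with $\sum|\hat a_jm_jI_j-a_j|g_j^2=O_P(\delta h^2)$, it proves (ii). The last bound and $\|f\|=O_P(\sqrt{\nu/n})$ prove (iii).

In (iv), all summands are nonnegative. So (S2) lets us replace $\hat a_j$ by $a_j$, and $\hat c$ by $n_Y$, at relative cost $O_P(\delta)$. The Cauchy–Schwarz inequality gives $E\{|s_j-\sigma_j^2|(\phi_j+2s_j)\}\le C\sqrt\varepsilon\,\nu_j/n$, so the leading factor $s_j$ in $\hat B_2$ may be replaced by $\sigma_j^2$. In the remaining linear sums, Markov's inequality replaces $s_j$ by $\sigma_j^2$ and $m_jI_j$ by $1$, at relative cost $O_P(\sqrt\varepsilon)$. Lemma 1 removes the $f_j$ at relative cost $O_P\{(n\nu)^{-1/2}\}$. ∎

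Let $\xi_i=(\xi_{ij})_{j\in S}$ now denote the vector for individual $i$. Direct calculation gives

$$
\Sigma:=\operatorname{Cov}(\xi_i)=\mathrm{Id}+gg^\top-2\operatorname{diag}(g_j^2),\qquad\|\Sigma\|\le2 .
$$

The outcome covariance $\Sigma'$ has $G$ in place of $g$. Put $A=\operatorname{diag}(a_j)$ and $u=Ag$. For independent $\mathsf x\sim N(0,\Sigma/n)$ and $\mathsf y\sim N(0,\Sigma'/n_Y)$, define

$$
\mathsf q=\mathsf x^\top A\mathsf x-\operatorname{tr}(A\Sigma)/n,\qquad 
N^G=u^\top\mathsf y+\mathsf y^\top A\mathsf x-b(u^\top\mathsf x+\mathsf q),\qquad F^G=2u^\top\mathsf x+\mathsf q .
$$

**Lemma 4.** The characteristic functions of $\big(N^0/(\tau\sqrt\nu),\,F^0/\sqrt{\nu/n}\big)$ and $\big(N^G/(\tau\sqrt\nu),\,F^G/\sqrt{\nu/n}\big)$ differ by $o(1)$ at each point.

*Proof.* We use Lindeberg's replacement method for multilinear polynomials, as in [16].

First we bound a fourth moment. Write $X=\sum_{l\ge0}X^{(l)}$ for the decomposition of one individual's exposure by blocks. With $\mathcal T$ as in Lemma 1, for any vector $t$,

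$$
t^\top\xi_i=4E_{\mathcal T}\Big[\Big(\sum_{j\in\mathcal T}t_jz_j\Big)\Big(\sum_{l\notin\mathcal T}X^{(l)}\Big)\Big].
$$

The two factors are independent, with fourth moments at most $(3+\mu)\|t\|^4$ and $K_X$. Hence $E(t^\top\xi_i)^4\le C\mu K_X\|t\|^4$. By the Cauchy–Schwarz inequality, $E|t^\top\xi_i|^3\le C\sqrt{\mu K_X}\,\|t\|^3$.

Replace the vectors $\xi_i$ and $\xi_i'$, one at a time, by Gaussian vectors with the same covariance. At every stage, let $\bar\xi$ and $\bar\xi'$ be the averages, and put $\bar\xi_{-i}=\bar\xi-\xi_i/n$. The fourth moment of each coordinate of $\bar\xi$ or $\bar\xi_{-i}$ is at most $3/n^2+C\mu K_X/n^3$. So their Euclidean norms are at most $C\sqrt{p/n}$ in $L^4$. Likewise $\|\bar\xi'\|$ is at most $C\sqrt{p/n_Y}$ in $L^4$.

Both $N^0$ and $F^0$ are affine in each individual's vector. The coefficients of $\xi_i$ in $N^0$ and $F^0$, and of $\xi_i'$ in $N^0$, are respectively

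$$
n^{-1}(A\bar\xi'-bu-2bA\bar\xi_{-i}),\qquad 2n^{-1}(u+A\bar\xi_{-i}),\qquad n_Y^{-1}(u+A\bar\xi).
$$

After normalization, their $L^4$ norms are at most $Cn^{-1/2}$, $Cn^{-1/2}$ and $Cn_Y^{-1/2}$. A third-order Taylor expansion bounds the total change in the characteristic function by a constant times

$$
n\sqrt{\mu K_X}\,n^{-3/2}+n_Y\sqrt{\mu K_Y}\,n_Y^{-3/2}=O(\sqrt\varepsilon).
$$

For Gaussian vectors, $\sum a_jq_j$ equals $\bar\xi^\top A\bar\xi-n^{-2}\sum_i\xi_i^\top A\xi_i$. The last term has mean $\operatorname{tr}(A\Sigma)/n$ and variance $O(p/n^3)$. Replacing it by its mean changes the normalized pair by $O_P(n^{-1/2})$. ∎

### S3. Proof of Theorem 3.1

The strength condition gives $p=o(n^2)$, so $\delta\to0$ under either sample size hypothesis. It also gives $n\nu\to\infty$, and Lemma 3 gives $\hat D/D\xrightarrow{P}1$.

The Gaussian moment formulas yield

$$
\operatorname{Var}N^G=\frac{u^\top\Sigma'u}{n_Y}+\frac{b^2u^\top\Sigma u}n+\frac{\operatorname{tr}(A\Sigma A\Sigma')}{nn_Y}+\frac{2b^2\operatorname{tr}\{(A\Sigma)^2\}}{n^2}.
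$$

The diagonal entries of $\Sigma$ and $\Sigma'$ contribute $B_1+b^2B_2=D^2V$. Put $\Delta_0=\sum_{j\ne l}a_ja_lg_j^2g_l^2=D^2(1-H)$. The off-diagonal entries contribute

$$
b^2\Delta_0\{n_Y^{-1}+n^{-1}+(nn_Y)^{-1}+2n^{-2}\}.
$$

Thus $\operatorname{Var}N^G=D^2W\{1+o(1)\}$.

Since $2a_ja_l\le a_j^2+a_l^2$, we have $\Delta_0\le\sum a_j^2g_j^2(h^2-g_j^2)$. Moreover, $h^2-g_j^2\le h^2(1-g_j^2)$ and $b^2(h^2-g_j^2)\le b^2h^2(1-G_j^2)$. Therefore $\Delta_0/n\le h^2B_2$ and $b^2\Delta_0/n_Y\le b^2h^2B_1$. This proves (3), and with it $D^2W\asymp\tau^2\nu$ and the stated order of $W$.

After an orthogonal change of variables, $N^G=\sum_i\{\alpha_i\chi_i+\lambda_i(\chi_i^2-1)\}$ with independent standard normal $\chi_i$ and $\max|\lambda_i|\le C\tau/\sqrt n$. Its cumulant of order $r\ge3$ is at most $C_r\max|\lambda_i|^{r-2}\operatorname{Var}N^G$ in absolute value. The standardized cumulants therefore vanish, because $n\nu\to\infty$. Lemmas 3 and 4 now give the normal limit.

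Lemma 3 also gives $\hat V(b)/V\xrightarrow{P}1$ and $\hat H-H\xrightarrow{P}0$. Since $b^2(n^{-1}+n_Y^{-1})\le C\tau^2/h^2\le CV$, we obtain $\hat W(b)/W\xrightarrow{P}1$.

Let $\hat\alpha$ be the coefficient of $\beta^2$ in $\hat V(\beta)$ or in $\hat W(\beta)$. Then $\hat\alpha=O_P\{\nu/(nh^4)+n^{-1}+n_Y^{-1}\}=o_P(1)$ and $b^2\hat\alpha=O_P(W)$. Since $\hat\beta_S-b=O_P(\sqrt W)$,

$$
|\hat\beta_S^2-b^2|\,\hat\alpha=O_P\{W(\sqrt{\hat\alpha}+\hat\alpha)\}=o_P(W).
$$

So $b$ may be replaced by $\hat\beta_S$ in both variance estimators. ∎

### S4. Proof of Theorem 3.2

**(a)** Pass to a subsequence on which $nh^2/\sqrt p$ is bounded. Then $h\to0$, $\tau^2\asymp1/n$ and $n\nu\asymp p$. The matrices $A,\Sigma,\Sigma'$ differ from the identity by $o(1)$ in operator norm. Replacing them by the identity changes $(N^G,D+F^G)$ by $o_P(\sqrt p/n)$.

By Lemmas 3 and 4, $(n/\sqrt p)(N,\hat D)$ therefore has the same subsequential limit laws as

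$$
p^{-1/2}\Big(r\|\zeta\|\chi-b(\|\zeta\|^2-p-\zeta_0^\top\zeta),\ \ \|\zeta\|^2-p\Big).
$$

Here $r=\sqrt{n/n_Y}$, $\zeta_0=\sqrt n\,g$, $\zeta\sim N(\zeta_0,\mathrm{Id})$, and $\chi\sim N(0,1)$ is independent of $\zeta$.

Pass to a further subsequence on which $r$, $b$ and $\|\zeta_0\|^2/\sqrt p$ converge, and $p$ is constant or diverges. The pair has a limit $(\mathcal N,\mathcal D)$. The variable $\mathcal D$ is an affine function of a noncentral chi-square in the first case and is normal in the second. In both cases it has a density that is positive and continuous at zero.

Given the variables other than $\chi$, the variable $\mathcal N$ is normal. Its standard deviation is at least $\lim r>0$ on $\{\mathcal D>0\}$. Hence, for $t\ge1$,

$$
P(|\mathcal N/\mathcal D|>t)\ge c\,P(0<\mathcal D<1/t)\ge c'/t .
$$

So $\hat\beta_S-b$ has a nondegenerate limit with no finite mean. This rules out consistency. By convergence of types, it also rules out a normal limit under any centering and scaling.

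**(b)** In this part, $X$ and $Y$ are not standardized. Put $h^2=\kappa p/n\le1/4$ and draw $g\sim N(0,h^2\mathrm{Id}/p)$. Let $X=g^\top z+E_X$ and $Y=\beta X+E_Y$, with independent centered normal errors of variances $1$ and $2-\beta^2(1+h^2)$. For $0\le\beta\le1$, the model belongs to $\mathcal P$ with probability tending to one. Let $P_\beta$ be the resulting mixture law of the data.

The exposure data and all genotypes have the same law for every $\beta$. Given these, $g\sim N(\bar g,\Omega)$, where $\Omega=(p\,\mathrm{Id}/h^2+\mathbf Z^\top\mathbf Z)^{-1}$ and $\mathbf Z$ is the standardized exposure genotype matrix. With $\mathbf Z'$ the corresponding outcome matrix, the conditional law of the outcomes is

$$
\mathbf Y\sim N(\beta\mathbf Z'\bar g,\ 2\,\mathrm{Id}+\beta^2B),\qquad B=\mathbf Z'\Omega\mathbf Z'^\top-h^2\mathrm{Id}\succeq-\tfrac14\mathrm{Id}.
$$

Consequently $\mathrm{KL}(P_\beta\|P_0)\le\beta^2n_YE\|\bar g\|^2+\beta^4E\|B\|_F^2$.

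Put $e^2=\min(\kappa p,\kappa^2p)$. We have $\Omega\preceq(h^2/p)\mathrm{Id}$ and $\Omega\succeq(h^2/p)\mathrm{Id}-(h^2/p)^2\mathbf Z^\top\mathbf Z$. Therefore

$$
E\|\bar g\|^2=h^2-E\operatorname{tr}\Omega\le\min(h^2,nh^4/p)=e^2/n .
$$

Separating the off-diagonal and diagonal entries of $B$, and using $\mu\le4n$,

$$
E\|B\|_F^2\le n_Y^2h^4/p+n_Y\{(2+\mu)h^4/p+h^2E\|\bar g\|^2\}\le C(\kappa^2p+e^2)\le C(e^2+e^4).
$$

For $\beta=c_1\min(1,1/e)$ with $c_1$ small, Pinsker's inequality gives $\mathrm{TV}(P_\beta,P_0)\le1/4$. Every estimator then errs by at least $\beta/2$, with probability at least $3/8$, under one of the two mixtures. Since $e^{-2}\asymp(1+\kappa)/(\kappa^2p)$, the claim follows. ∎

### S5. Proof of Corollary 3.3

**(a)** Theorem 3.1 holds along every sequence of sets. It therefore holds uniformly over sets with $\kappa_S\sqrt{p_S}\ge t_n$, for any $t_n\to\infty$. Conditioning on $S$ proves sufficiency.

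Similarly, the proof of Theorem 3.2(a) shows that $P(|\hat\beta_S-b|>1)$ is eventually bounded away from zero, uniformly over sets with $\kappa_S\sqrt{p_S}\le t$ for fixed $t$. This proves necessity.

**(b)** Put $t_j=|\gamma_j|/\sigma_{Xj}^*$. Then $t_j^2(1-q_{\lambda,j})\le t_j^2\Phi(\lambda-t_j)\le C(1+\lambda^2)$. So $\kappa_Sp_S$ has mean $\kappa_\lambda p_\lambda$ and variance at most $C(1+\lambda^2)\kappa_\lambda p_\lambda$. Under (4), it follows that $\kappa_Sp_S/(\kappa_\lambda p_\lambda)\xrightarrow{P}1$. Since $p_S=O_P(p_\lambda)$, we get $\kappa_S\sqrt{p_S}\xrightarrow{P}\infty$.

If $p_\lambda<1/2$, then every $t_j<\lambda$, so $\kappa_\lambda\le C\lambda^2$. Hence condition 4 forces $p_\lambda\ge1/2$ eventually. In that case $1+\sqrt{p_\lambda}+\lambda^2\le C\sqrt{p_\lambda}\max(1,\lambda^2)$, which gives (4). ∎

### S6. Proof of Theorem 4.1

A subscript $(k)$ denotes a sum over $S_k$, and $\delta$ is computed with all $p$ SNPs. Here $\tau^2\asymp1/n$ and $V_k\asymp\nu_{(k)}/(nh_{(k)}^4)$. In particular $nh_{(1)}^2\ge c/V_1\to\infty$. Hence all $h_{(k)}^2$ and $\nu_{(k)}$ eventually lie in $[1/n,n]$.

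**Uniform bounds.** Apart from (S2) and the bound on $\hat c$, the proof of Lemma 3 uses two tools:

- Markov's inequality, for sums of nonnegative terms whose means are bounded by a common multiple of $g_j^2$ or of $\nu_j$;
- Lemma 1, for terms whose second moments are bounded by a common multiple of $\nu_j$.

Group the indices $k$ by the dyadic size of $h_{(k)}^2$ or $\nu_{(k)}$, as appropriate. There are $O(\log n)$ groups. Apply each tool to the largest set in each group, and add the resulting expectations. The bounds become uniform in $k$, at the cost of a factor $\log n$ for the first tool and $\sqrt{\log n}$ for the second. The norms $\|\psi\|$ and $\|f\|$ also lose $\sqrt{\log n}$. Thus, uniformly in $k$,

$$
N_{(k)}=N^0_{(k)}+O_P\big(\rho\sqrt{\nu_{(k)}/n}\big),\qquad N^0_{(k)}=O_P\big(\sqrt{\nu_{(k)}\log n/n}\big),
$$

$$
\hat D_{(k)}=D_{(k)}\{1+O_P(\rho)\}+O_P\big(\sqrt{\nu_{(k)}\log n/n}\big),\qquad \hat B_{i(k)}/B_{i(k)}=1+O_P(\rho).
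$$

The norm in Lemma 3(iii) has the same bound as $\hat D_{(k)}-D_{(k)}$. Since $\sqrt{\log n}\le\rho V_1^{-1/2}$, we obtain, uniformly in $k$ and in $|\beta-b|\le C\rho$,

$$
\hat V_k(\beta)^{-1/2}=V_k^{-1/2}\{1+O_P(\rho)\}+O_P(\rho)V_1^{-1/2}. \tag{S3}
$$

On $\mathcal K=\{k:V_k\le10V_1\}$, we also obtain, uniformly,

$$
\hat\beta_k-b=O_P(\rho),\qquad \hat D_{(k)}/D_{(k)}=1+O_P(\rho),\qquad \hat W_k(\beta)/W_k=1+O_P(\rho). \tag{S4}
$$

**(a)** The algorithm starts in $\mathcal K$. By (S3) and (S4), every proposal $k'$ made from an index in $\mathcal K$ satisfies $V_{k'}/V_{k^*}=1+O_P(\rho)$, uniformly. With probability tending to one, all proposals therefore lie in $\mathcal K$. If the first proposal is rejected, the same bounds give $V_1/V_{k^*}\le1+O_P(\rho)$. This proves (a).

**(b)** By (a) and uniqueness, there are nonrandom $k_-\le k^*\le k_+$ such that $P(k_-\le\hat k\le k_+)\to1$ and $M_{k_+}-M_{k_-}=o(M_{k^*})$. The sum of $\nu_j$ over $S_{k_+}\setminus S_{k_-}$ is therefore $o(\nu_{(k^*)})$. Lemma 1 on this set gives

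$$
N^0_{(\hat k)}-N^0_{(k^*)}=o_P\big(\sqrt{\nu_{(k^*)}/n}\big).
$$

The ratio of the values of $B_1+b^2B_2$ at $\hat k$ and $k^*$ also tends to one. With (a), this gives $D_{(\hat k)}/D_{(k^*)}\xrightarrow{P}1$. Because the sets are nested, $H_{\hat k}-H_{k^*}\xrightarrow{P}0$, and so $W_{\hat k}/W_{k^*}\xrightarrow{P}1$. By (S4), the studentized statistics at $\hat k$ and $k^*$ differ by $o_P(1)$. Theorem 3.1 applies at $k^*$, since $V_{k^*}\to0$.

**(c)** Let $\hat\pi$ be the conditional law of $\tilde k$, and let $\pi_k\propto W_k^{-\omega}$. By (3), $\min_kW_k\le2V_1$, whereas $W_k>10V_1$ outside $\mathcal K$. By (S3) and (S4), with probability tending to one, $\hat W_k(\hat\beta_1)\ge9V_1\ge4\hat W_1(\hat\beta_1)$ for all $k\notin\mathcal K$. Both laws thus put mass at most $L4^{-\omega}\to0$ outside $\mathcal K$, since $L\le p\le n^2$.

On $\mathcal K$, the ratios $\{\hat W_k(\hat\beta_1)/W_k\}^\omega$ tend to one uniformly, because $\omega\rho\to0$. Hence $\mathrm{TV}(\hat\pi,\pi)\xrightarrow{P}0$. Maximal coupling gives an index $k^\circ\sim\pi$, independent of the data, with $P(\tilde k\ne k^\circ)\to0$. For every $t>0$,

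$$
P\{W_{k^\circ}>(1+t)\min_kW_k\}\le L(1+t)^{-\omega}\to0 .
$$

Corollary 3.3(a), applied to $S_{k^\circ}$, completes the proof. ∎

### S7. Proof of Proposition 4.2

Uniformly in $\lambda$, we have $\kappa_\lambda p_\lambda\ge2m\{1-o(1)\}$, $p_\lambda\le m+s$, and $\max_j\gamma_j^2=o(m)$. This verifies conditions 3 and 4.

With probability tending to one, $S_1$ contains all $s$ strong SNPs. The expected number of weak SNPs in $S_1$ is at most $2m\Phi(1-\sqrt{2\log p})=o(\sqrt m)$. Order the weak SNPs by their absolute selection z-scores, which are independent of the other data. Index each candidate set by the fraction $q$ of weak SNPs it contains. The candidates run from $q_0=o_P(m^{-1/2})$ to $1$.

The centered variables $\hat\Gamma_j\hat\gamma_j-\hat\gamma_j^2+1$ and $\hat\gamma_j^2-1-\gamma_j^2$ have variances $2\gamma_j^2+3$ and $4\gamma_j^2+2$, and covariance $-2\gamma_j^2-2$. Their sums over the strong and weak groups, divided by $\sqrt m$, converge to independent normal pairs $(N_a,F_a)$ and $(N_b,F_b)$. The covariance matrices are, respectively,

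$$
\begin{pmatrix}4&-4\\-4&8\end{pmatrix},\qquad\begin{pmatrix}5&-4\\-4&6\end{pmatrix}.
$$

Let $\hat D_q$ be the denominator of (1). By Donsker's theorem,

$$
T_q=\sqrt m(\hat\beta_q-1),\qquad E_q=\sqrt m\Big\{\frac{\hat D_q}{(2+q)m}-1\Big\}
$$

converge jointly to continuous Gaussian processes. Using the same symbols for the limits,

$$
(T_0,E_0)=\tfrac12(N_a,F_a),\qquad (T_1,E_1)=\tfrac13(N_a+N_b,\,F_a+F_b).
$$

Here $\hat V_q(\beta)=\{(1+\beta^2)\hat D_q+(1+2\beta^2)(qm+s)\}/\hat D_q^2$. Uniformly in $q$ and in bounded $t$, a Taylor expansion gives

$$
\sqrt m\log\{m\hat V_q(1+t/\sqrt m)\}=\sqrt m\log\Big\{1+\frac{q(1-q)}{(2+q)^2}\Big\}+\frac{(4+6q)t-(4+8q)E_q}{4+5q}+o_P(1).
$$

The first term on the right is nonnegative and vanishes only at $q=0$ and $q=1$. Every proposal is therefore within $o_P(1)$ of an endpoint. Comparison with $q_0$ and $1$, together with continuity of the limit processes, shows that the first term is $o_P(1)$ at each proposal. In the limit, the criterion equals $t-E_0$ near $0$, and $\frac{10}9t-\frac43E_1$ near $1$.

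Put $\Delta=T_1-T_0$ and

$$
U_1=\tfrac43E_1-E_0-\tfrac19T_0,\qquad U_2=U_1-\tfrac{10}9\Delta .
$$

In the limit, the first proposal is near $1$ exactly when $U_1>0$. Such a proposal is accepted exactly when $U_2>0$. Later steps do not change the endpoint: if $U_1<0$, all proposals remain near $0$, and if $U_2>0$, a return from $1$ to $0$ is rejected. Since $m\hat V_{\hat k}\xrightarrow{P}1$, the studentized estimator converges in distribution to

$$
T_0+\Delta\,1\{U_1>0,\ U_2>0\}.
$$

We have $\Delta=-N_a/6+N_b/3$ and $U_1=-(N_a+F_a)/18+4F_b/9$. Hence $\operatorname{Var}\Delta=2/3$ and

$$
\operatorname{Var}U_1=\tfrac{97}{81},\quad \operatorname{Var}U_2=\tfrac{811}{243},\quad \operatorname{Cov}(\Delta,U_1)=-\tfrac{16}{27},\quad \operatorname{Cov}(\Delta,U_2)=-\tfrac43 .
$$

The pair $(U_1,U_2)$ is nondegenerate. Gaussian integration by parts gives

$$
E[\Delta\,1\{U_1>0,U_2>0\}]=\frac1{2\sqrt{2\pi}}\sum_{i=1}^2\frac{\operatorname{Cov}(\Delta,U_i)}{\sqrt{\operatorname{Var}U_i}} .
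$$

Since $ET_0=0$, this is the stated mean. ∎
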